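\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
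\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Euler wedges of higher rank.\\ Energy flow, particle structure and absence of interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simple hermitian Lie group of tube type has an abstract wedge space that carries nets of von Neumann algebras with the Bisognano--Wichmann property. In real rank two these include the conformal field theories on Minkowski space. We show that, in real rank at least three, all such nets are non-interacting in the following sense. Every state is a superposition of states with finitely many particles, and the particle number is conformally invariant. The central twists conserve all individual momenta. The product of operators whose particles move in different directions extends to a conformally equivariant Wick product, so that no anomalous dimensions arise when states are combined. We assume neither locality, nor pointlike fields, nor any finiteness condition. The main tool is an energy flow measure, which we extract, in every rank, from the lattice generated by the translates of a wedge algebra.
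\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a simple hermitian Lie algebra of tube type and real rank $r$, and let $G$ be the corresponding simply connected group. Up to conjugacy, $\g$ contains exactly one {\it Euler element} $h$, i.e., one element defining a $3$-grading $\g=\g_1\oplus\g_0\oplus\g_{-1}$ by the eigenspaces of $\ad h$. The space $E:=\g_1$ is a simple euclidean Jordan algebra of rank $r$. Ordered by its cone of squares $E_+$, it is a spacetime with conformal Lie algebra $\g$. For $r=1$ this is the light ray, and for $r=2$ it is Minkowski space of dimension $d\geq 3$. For $r\geq 3$ the Lie algebras in question are
\begin{equation}\label{eq:list}
\mathfrak{sp}_{2r}(\R),\qquad \mathfrak{su}_{r,r}(\C),\qquad \mathfrak{so}^*(4r),\qquad \mathfrak e_{7(-25)}.
\end{equation}
Field theory on these spacetimes was proposed in \cite{MdR07}.

In Algebraic Quantum Field Theory (AQFT), the forward cone $E_+$ is assigned a von Neumann algebra $M$ with a cyclic separating vacuum vector $\Omega$. The {\it Bisognano--Wichmann (BW) property} says that its modular group is the dilation group:
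\[ \Delta^{-it/2\pi}=U(\exp th). \]
The conformal images of $M$ then form a net on the {\it abstract wedge space} $\cW_+\cong G/G^h_e$ of \cite{MN21}. Morinelli, Neeb and \'Olafsson \cite{MNO25} determined the covering $\cW_+\to\Ad(G)h$ and the central elements by which wedge complements are twisted, and they traced both back to $\mathfrak{sl}_2(\R)$-subalgebras. In \cite{MNO26} they derived Bisognano--Wichmann and spin--statistics theorems in this setting. This leaves the question, raised in the outlook of \cite{MNO25}, which theories these wedge spaces carry. The standard examples come from second quantization functors \cite{BGL02,MN21,CSL23}, and one would like to know whether the groups \eqref{eq:list} also admit interacting models. We give a negative answer.

Write $X$ for the compact set of momentum directions, i.e., of rays in the dual cone of $E_+$. Our results are as follows.
\begin{itemize}
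\item In every rank, the translates of $M$ generate a distributive lattice of von Neumann algebras. It determines a measure-valued observable $\mu$ on $X$, the {\it energy flow}, which records how the energy is distributed over the directions (Theorem~\ref{thm:flow}).
\item For $r\geq 3$, the measure $\mu$ is almost surely a finite sum of atoms. Their number $N$ commutes with $U(G)$, and it is bounded by the compact generator of a long root $\mathfrak{sl}_2(\R)$-subalgebra (Theorem~\ref{thm:particle}). We call the atoms {\it particles}.
\item For $r\geq 3$, the center of $G$, and in particular every twist, commutes with the momenta of the individual particles (Theorem~\ref{thm:twist}). In a conformal theory the center takes the place of the scattering operator.
\item For $r\geq 3$, there is an associative $G$-equivariant product $\cH_m\otimes\cH_n\to\cH_{m+n}$ on the eigenspaces of $N$. It agrees with the operator product whenever the two factors involve disjoint sets of directions (Theorem~\ref{thm:wick}). Hence combining two states produces no anomalous dimension (Corollary~\ref{cor:dim}). Moreover, the operators $q^N$, $0<q\leq 1$, implement an Ornstein--Uhlenbeck semigroup on every wedge algebra (Proposition~\ref{prop:ou}).
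\end{itemize}
These statements are what we mean by absence of interaction. They single out the Minkowski spaces as the only simple Jordan spacetimes of dimension $>1$ on which conformal interaction is possible. We do not identify the algebras with those of a free Bose field. Without a locality assumption this would be false (Example~\ref{ex:fock}).

Higher rank enters through a variant of the Mautner phenomenon \cite{Mo80}. Let $c_1,\ldots,c_r$ be a Jordan frame, and let $\fs\cong\mathfrak{sl}_2(\R)$ be the long root subalgebra containing $c_2$. It commutes with $c_1$ and $c_3$. By Borchers' Theorem it then commutes with everything that the lattice operations produce from $c_1$ and $c_3$, in particular with the distribution of the ratio of these two momentum components. We cut $X$ into cells according to this ratio and show that each cell carries its own pair of canonical variables. Every occupied cell therefore contributes a fixed zero point energy, and only finitely many cells can be occupied.

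Earlier freeness theorems for conformal theories rest on correlation functions and on conserved currents. In the spirit of the Coleman--Mandula Theorem, Maldacena and Zhiboedov \cite{MZ13} assume a higher spin current. The papers \cite{NRT08,St13} treat fields of low twist in four-dimensional theories with rational correlation functions, and \cite{BF77} concerns the scattering of massless particles. Closest to our question is \cite{SST16}, where $\mathfrak{sp}_{2r}(\R)$-symmetry and current conservation are shown to force certain three-point functions to be the free ones for $r>2$. The idea that modular Hamiltonians of null deformations commute and are additive, and that half-sided modular inclusions explain this, is due to Casini, Teste and Torroba \cite{CTT17}; see \cite{MTW22} for the free field. Theorem~\ref{thm:flow} is an abstract form of this idea that requires neither a stress tensor nor a duality assumption. The name ``energy flow'' refers to the energy flux operators of \cite{HM08}.

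The paper is organized as follows. Section~\ref{sec:flow} constructs the energy flow and involves no Lie theory. Section~\ref{sec:nets} introduces the nets and the subalgebras we need. The canonical commutation relations for a cell are established in Section~\ref{sec:ccr}, and Section~\ref{sec:particles} derives the main results from them.

\medskip
\noindent{\bf Notation and conventions:}
\begin{itemize}
\item $\cH$ is a separable Hilbert space, $\Omega\in\cH$ is a unit vector, and $\omega=\la\Omega,\cdot\,\Omega\ra$. Scalar products are linear in the second argument.
\item A von Neumann algebra $M$ on $\cH$ is {\it standard} if $\Omega$ is cyclic and separating for $M$. We then write $\Delta=\Delta_M$ and $J$ for its modular objects. We put $\sV(M):=\overline{M_{\rm sa}\Omega}$.
\item For selfadjoint $R$ with $R\Omega=0$, we put $M_R:=e^{iR}Me^{-iR}$ and $\sV_R:=\sV(M_R)$.
\item Selfadjoint operators {\it commute} if their spectral projections do. Sums of commuting operators are understood to be closed.
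\item For a unitary representation $U$ of $G$ and $x\in\g$, we write $U(\exp tx)=e^{itP(x)}$. The space of smooth vectors is $\cH^\infty$.
\end{itemize}

\section{The energy flow of half-sided translations}\label{sec:flow}

In this section $M$ is a standard von Neumann algebra. We show that a commuting family of half-sided translations of $M$ always extends to a vector lattice of such translations.

\subsection{Half-sided generators}

\begin{defn}
A selfadjoint operator $P\geq0$ with $P\Omega=0$ is {\it forward} for $M$ if $M_{tP}\subseteq M$ for all $t\geq0$. It is {\it backward} for $M$ if this holds for all $t\leq0$.
\end{defn}

We use the following results from modular theory.
\begin{itemize}
\item[(M1)] (\cite{Bo92}) If $P$ is forward, then $\Delta^{-it}P\Delta^{it}=e^{2\pi t}P$ and $JPJ=P$. For backward $P$ the same holds with the factor $e^{-2\pi t}$.
\item[(M2)] (\cite{Wi93,AZ05}) If $M_1\subseteq M$ is standard and $\Delta^{-it}M_1\Delta^{it}\subseteq M_1$ for $t\geq0$, then $M_1=M_P$ for a forward $P$.
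\item[(M3)] (\cite[Thm.~3.2]{BGL02}) If $P\geq0$ satisfies $\Delta^{-it}P\Delta^{it}=e^{2\pi t}P$ and $JPJ=P$, then $e^{itP}\sV(M)\subseteq\sV(M)$ for $t\geq0$.
\item[(M4)] (\cite{Ta72}) A standard subalgebra of $M$ that is invariant under the modular group equals $M$.
\end{itemize}
If $R\Omega=0$ and $\Delta^{-it}R\Delta^{it}=e^{2\pi t}R$, then
\begin{equation}\label{eq:cocycle}
\Delta_{M_R}^{-it}\,\Delta^{it}=e^{i(1-e^{2\pi t})R}.
\end{equation}
In particular, such an operator $R$ is determined by the algebra $M_R$.

The next lemma lifts inclusions from real subspaces to algebras.

\begin{lem}\label{lem:transfer}
Let $M_1,M_2,M_3$ be standard, with $M_1\cup M_2\subseteq M_3$. If $\sV(M_1)\subseteq\sV(M_2)$, then $M_1\subseteq M_2$.
\end{lem}

\begin{proof}
Let $a\in M_1$ be selfadjoint, $b\in M_2'$ and $d_1,d_2\in M_3'$. Then $w:=d_1^*bd_2\in M_2'$, and
\[ \la d_1\Omega,[a,b]d_2\Omega\ra=\la a\Omega,w\Omega\ra-\la w^*\Omega,a\Omega\ra . \]
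This vanishes because $a\Omega\in\sV(M_2)$. As $M_3'\Omega$ is dense, $[a,b]=0$.
\end{proof}

\begin{lem}\label{lem:mautner} {\rm(Mautner Lemma)}
If $P$ and $Q$ are forward, then $M_P\vee M_Q=M_R$ for a unique forward $R=:P\wedge Q$. Every forward or backward $T$ that commutes with $P$ and $Q$ also commutes with $P\wedge Q$.
\end{lem}

\begin{proof}
By (M1), the algebra $M_P\vee M_Q$ satisfies the hypothesis of (M2), which gives $R$. If $T$ is forward (backward) for $M$ and commutes with $P$ and $Q$, then it is forward (backward) for $M_P$ and $M_Q$, hence for $M_R$. By (M1), the modular groups of $M$ and $M_R$ rescale $T$ by the same factor. So $T$ commutes with the unitaries \eqref{eq:cocycle}.
\end{proof}

\subsection{The lattice of translates}

Let $E$ be a finite-dimensional real vector space and $E_+\subseteq E$ a pointed generating closed convex cone. Let $x\mapsto e^{iP(x)}$ be a continuous unitary representation of $E$ for which all $P(x)$, $x\in E_+$, are forward. We fix an interior point $c$ of $E_+$ and put
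\[ X:=\{p\in E^*: p(E_+)\subseteq[0,\infty),\ p(c)=1\}. \]
Elements of $E$ are functions on the compact set $X$. We write $\Meas(X)$ for the space of finite positive Borel measures on $X$.

\begin{thm}\label{thm:flow} {\rm(Energy Flow Theorem)}
There exists a unique spectral measure $\sE$ on $\Meas(X)$ such that the operators and algebras
\[ P_f:=\int\mu(f)\,d\sE(\mu),\qquad M_f:=M_{P_f}, \]
for bounded real Borel functions $f$ on $X$, have the following properties:
\begin{itemize}
\item[\rm(a)] $P_x=P(x)$ for $x\in E$.
\item[\rm(b)] $P_f$ is forward for $f\geq0$.
\item[\rm(c)] $M_f\vee M_g=M_{f\wedge g}$ and $M_f\cap M_g=M_{f\vee g}$.
\end{itemize}
\end{thm}

\begin{proof}
\step{Step 1: An ordered vector space.} Choose a maximal family $\cC\supseteq P(E_+)$ of mutually commuting forward operators. By maximality, $\cC$ is a convex cone that is closed under strong resolvent limits. By Lemma~\ref{lem:mautner} it is closed under $\wedge$. We realize $\Gamma:=\cC-\cC$ as a space of measurable functions and order it pointwise. We claim that, for $R\in\Gamma$,
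\begin{equation}\label{eq:order}
R\geq0\iff M_R\subseteq M\iff R\in\cC .
\end{equation}
Write $R=Q-Q'$ with $Q,Q'\in\cC$. If $R\geq0$, then $\sV_R\subseteq\sV(M)$ by (M1) and (M3). Both $M_R$ and $M$ lie in $M_{-Q'}$, so Lemma~\ref{lem:transfer} gives $M_R\subseteq M$. If $M_R\subseteq M$, then conjugation with $\Delta^{it}$ gives $M_{sR}\subseteq M$ for all $s>0$, and hence $M_{sR}\subseteq M_R$ for $s\geq1$. So (M2) applies to $M_R$, and \eqref{eq:cocycle} shows that $R$ is forward. By maximality $R\in\cC$, and in particular $R\geq0$.

\step{Step 2: Lattice operations.} By \eqref{eq:order}, $M_R\subseteq M_{R'}$ is equivalent to $R\geq R'$. Given $R,R'\in\Gamma$, choose $Q\in\cC$ with $R+Q,R'+Q\in\cC$ and put
\[ R\wedge R':=(R+Q)\wedge(R'+Q)-Q. \]
Then $M_{R\wedge R'}=M_R\vee M_{R'}$, so that $R\wedge R'$ is the infimum in $\Gamma$. Thus $\Gamma$ is a vector lattice. From $JM_RJ=(M_{-R})'$ we also obtain $M_{R\vee R'}=M_R\cap M_{R'}$.

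\step{Step 3: Continuous functions.} The ideal $\Gamma_c:=\{R\in\Gamma:(\exists n)\ {\pm R}\leq nP(c)\}$ is an archimedean vector lattice with order unit $P(c)$. It is closed under pointwise limits of order bounded sequences, hence uniformly complete. By the Kakutani--Yosida Theorem (\cite[\S 45]{LZ71}), $\Gamma_c\cong C(Y)$ for a compact space $Y$, where $P(c)$ corresponds to $1$. The positive unital map $P\colon E\to C(Y)$ defines a continuous map $Y\to X$. Pulling back functions, we obtain a linear lattice homomorphism
\[ C(X)\to\Gamma_c,\qquad f\mapsto P_f, \]
which extends $P$. Let $f$ run through a countable dense rational subspace of $C(X)$ containing $1$. The joint spectral measure of these $P_f$ is concentrated on the positive linear functionals, so it is a spectral measure $\sE$ on $\Meas(X)$.

\step{Step 4: Borel functions.} If $f_n$ is bounded and converges monotonically to $f$, and all $P_{f_n}$ lie in $\Gamma_c$, then $P_f\in\Gamma_c$ is their supremum, resp., infimum. In any vector lattice, $\wedge$ commutes with monotone order limits. The monotone class theorem, applied first to $f$ and then to $g$, therefore shows that $P_f\in\Gamma_c$ and $P_{f\wedge g}=P_f\wedge P_g$ for all bounded Borel functions. This proves (a)--(c).

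Finally, (a)--(c) and \eqref{eq:cocycle} determine $P_f$ on the vector lattice generated by $E$, which is dense in $C(X)$. This proves uniqueness.
\end{proof}

We call $\sE$ the {\it energy flow}. A property of $\mu$ holds {\it almost surely} if it holds outside an $\sE$-null set. Note that $P_f\wedge P_g$ is in general smaller than the pointwise minimum of the two operators. The lattice structure is a property of the algebra $M$, and it cannot be read off from $\sV(M)$.

For a Borel set $A\subseteq X$, we put
\[ \cH_A:=\ker P_{1_{X\setminus A}},\qquad M^A:=\{a\in M: a\Omega\in\cH_A\}. \]
The projection $\Pi_A$ onto $\cH_A$ is the spectral projection of the event that $\mu$ is concentrated on $A$. In particular $\Pi_A\Pi_B=\Pi_{A\cap B}$.

\begin{prop}\label{prop:tools}
The energy flow has the following properties:
\begin{itemize}
\item[\rm(a)] Let $\Theta$ be a unitary with $\Theta\Omega=\Omega$ and $\Theta M\Theta^*=M$. If $\Theta P_{f_j}\Theta^*=P_{g_j}$ for $j=1,2$, then $\Theta P_{f_1\wedge f_2}\Theta^*=P_{g_1\wedge g_2}$ and $\Theta P_{f_1\vee f_2}\Theta^*=P_{g_1\vee g_2}$.
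\item[\rm(b)] Let $x,y\in E_+$, and let $T$ be forward or backward and commute with $P(x)$ and $P(y)$. Then $T$ commutes with $P_f$ for $f=(x+y)\,\varphi\big(\frac{x}{x+y}\big)$, where $\varphi$ is any bounded Borel function on $[0,1]$.
\item[\rm(c)] $M^A$ is a von Neumann algebra with $\overline{M^A\Omega}=\cH_A$. There is a conditional expectation $\eps_A\colon M\to M^A$ with $\eps_A(a)\Omega=\Pi_Aa\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Conjugation with $\Theta$ maps $M_{f_j}$ to $M_{g_j}$ and preserves joins and intersections. It fixes $\Delta$, so the assertion follows from Theorem~\ref{thm:flow}(c) and \eqref{eq:cocycle}.

(b) Every element of the vector lattice generated by $x$ and $y$ becomes non-negative after adding a multiple of $x+y$. Hence Lemma~\ref{lem:mautner} gives the assertion for continuous piecewise linear $\varphi$. The general case follows by bounded pointwise limits.

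(c) Let $\alpha_t$, $t\geq0$, be the endomorphisms of $M$ implemented by the forward operator $P_{1_{X\setminus A}}$. As $\Omega$ is separating, $M^A$ is their fixed point algebra. The means $\frac1s\int_0^s\alpha_t(a)\,dt$ are bounded, and on $\Omega$ they converge to $\Pi_Aa\Omega$. They therefore converge strongly to an element $\eps_A(a)\in M^A$.
\end{proof}

\section{Nets on the abstract wedge space}\label{sec:nets}

From now on $\g$, $G$, $h$, $E$ and $E_+$ are as in the introduction, and $c$ is the unit of $E$. We write $L:=G^h_e$, and $\tau_h$ for the involution of $G$ that integrates $e^{\pi i\ad h}$. We fix a pointed generating closed convex invariant cone $C\subseteq\g$ with $C\cap E=E_+$.

\subsection{Bisognano--Wichmann nets}

\begin{defn}\label{def:net}
A {\it BW net} consists of a continuous unitary representation $(U,\cH)$ of $G$ and a standard von Neumann algebra $M$ such that:
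\begin{itemize}
\item[(N1)] $P(x)\geq0$ for $x\in C$, and the space of $G$-fixed vectors is $\C\Omega$.
\item[(N2)] $U(g)MU(g)^*\subseteq M$ for $g\in\exp(E_+)\,L\,\exp(-C\cap\g_{-1})$.
\item[(N3)] $\Delta^{-it/2\pi}=U(\exp th)$ for $t\in\R$.
\end{itemize}
\end{defn}

Condition (N2) says that $gL\mapsto U(g)MU(g)^*$ is an isotone covariant net on $\cW_+\cong G/L$. Thus $P(x)$ is forward for $x\in C\cap\g_1$ and backward for $x\in C\cap\g_{-1}$. The corresponding one-parameter groups generate $G$, so that (M1) yields
\begin{equation}\label{eq:J}
JU(g)J=U(\tau_h(g))\quad\text{for}\quad g\in G .
\end{equation}

We fix a BW net and consider its energy flow. We extend functions on $X$ to positively homogeneous functions of degree one on the dual cone. Then $L$ acts on them by $(l.f)(p)=f(p\circ\Ad(l))$. For $\mu\in\Meas(X)$, we put $\mu^l(f):=\mu(l.f)$. This measure is equivalent to the image of $\mu$ under the projective action of $l$ on $X$.

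\begin{lem}\label{lem:null}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $U(l)P_fU(l)^*=P_{l.f}$ for $l\in L$.
\item[\rm(b)] Let $\cY\subseteq\Meas(X)$ be a Borel set such that $\{l\in L:\mu^l\in\cY\}$ has Haar measure zero for every $\mu$. Then $\sE(\cY)=0$.
\item[\rm(c)] For $0\neq x\in E$, the set $\{p\in X:p(x)=0\}$ is almost surely a $\mu$-null set.
\end{itemize}
\end{lem}

\begin{proof}
(a) This holds for $f\in E$. By Proposition~\ref{prop:tools}(a) it holds on the vector lattice generated by $E$, and the rest follows by taking limits.

(b) Let $\psi\in\cH$. By (a) and Fubini's Theorem, $\sE(\cY)U(l)^*\psi=0$ for almost all $l$. By continuity this holds for $l=e$.

(c) As $L$ acts irreducibly on $E$, the analytic function $l\mapsto p(\Ad(l)x)$ is non-zero for every $p\in X$. Now use Fubini's Theorem and (b).
\end{proof}

\begin{ex}\label{ex:fock}
Let $U_1$ be an antiunitary positive energy representation of $G\rtimes\{1,\tau_h\}$ without fixed vectors, and let $\sV$ be its standard subspace (\cite{BGL02,MN21}). Bosonic second quantization of $\sV$ yields a BW net. Write $p$ for the one-particle momentum. The spectral projections of its direction commute with the modular objects and hence preserve $\sV$. Therefore the closed span of $e^{if(p)}\sV$ and $e^{ig(p)}\sV$ is $e^{i(f\wedge g)(p)}\sV$, and $P_f$ is the second quantization of $f(p)$. On the $n$-particle space we thus have
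\[ \mu=\sum_{j=1}^n p_j(c)\,\delta_{p_j/p_j(c)} . \]
The same computation applies to Voiculescu's free Gaussian functor on the full Fock space (cf.\ \cite{CSL23}). So the axioms do not determine the statistics.
\end{ex}

\subsection{A long root subalgebra and the ratio it preserves}

For the rest of the paper we assume that $r\geq3$. The restricted root system of $\g$ is of type $C_r$. Let $\fs_1,\ldots,\fs_r\cong\mathfrak{sl}_2(\R)$ be the commuting subalgebras of the long roots $\pm2\epsilon_j$, and let $h_j\in\fs_j$ be the Euler elements with $h=\sum_jh_j$. The elements $c_j\in\fs_j\cap E_+$ with $\sum_jc_j=c$ form a Jordan frame.

The subsystem $C_2$ spanned by $\epsilon_1,\epsilon_2$ gives a split subalgebra $\g'\cong\mathfrak{sp}_4(\R)$ that contains $\fs_1\oplus\fs_2$ and commutes with $c_3$. We realize it on a symplectic space with form $\beta$ and symplectic basis $u_1,u_2,v_1,v_2$, where $\beta(u_i,v_j)=\delta_{ij}$. It is spanned by the elements
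\[ x_{w,w'}:=\tfrac12\big(w\,\beta(w',\cdot)+w'\,\beta(w,\cdot)\big),\qquad x_w:=x_{w,w}\in C , \]
and we arrange that $x_{u_1}=c_1$, $x_{u_2}=c_2$. Then $x_{u_i,u_j}\in\g_1$, $x_{u_i,v_j}\in\g_0$ and $x_{v_i,v_j}\in\g_{-1}$.

We put $\fs:=\fs_2$ and write $S$ for the simply connected group with this Lie algebra. It acts on $\cH$ through $G$, it acts on the plane $\R u_2+\R v_2$, and it fixes $u_1$ and $v_1$. We use the notation
\[ Q:=P(c_1),\qquad T:=P(x_{u_2}),\qquad K:=P(x_{v_2}),\qquad D:=P(h_2),\qquad z:=\tfrac12(x_{u_2}+x_{v_2}). \]
The element $z$ is the compact generator of $\fs$, denoted $z_2$ in \cite{MNO25}.

On $X$ we have the functions $p_j:=p(c_j)$ and $p_{12}:=p(x_{u_1,u_2})$. Since $x_w\in E_+$ for $w\in\R u_1+\R u_2$, they satisfy
\begin{equation}\label{eq:cs}
p_{12}^2\leq p_1p_2 .
\end{equation}
By Lemma~\ref{lem:null}(c), we may disregard the set where $p_1p_3=0$ and consider the {\it ratio}
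\[ \rho:=p_1/p_3\in(0,\infty). \]

\begin{lem}\label{lem:ratio}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] $U(S)$ commutes with $P_f$ for $f=(p_1+p_3)\varphi(\rho)$ and every bounded Borel function $\varphi$.
\item[\rm(b)] There exist $l_1,\ldots,l_k\in L$ fixing $c_3$ such that the elements $\Ad(l_j)c_1$ span $E$.
\item[\rm(c)] For $p\neq p'$ in $X$, the set of all $l\in L$ for which $\rho(p\circ\Ad(l))$ and $\rho(p'\circ\Ad(l))$ are defined and distinct is open and has a complement of measure zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) The operator $T$ is forward, $K$ is backward, and both commute with $P(c_1)$ and $P(c_3)$. Their unitary groups generate $U(S)$, so Proposition~\ref{prop:tools}(b) applies.

(b) The Frobenius transformations of $c_1$ (\cite[\S VI.3]{FK94}) fix the Peirce space $E(c_1,0)\ni c_3$ pointwise. They map $c_1$ to the elements $c_1+y+(c-c_1)y^2$, $y\in E(c_1,\frac12)$, and these span $E$.

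(c) The set is defined by the non-vanishing of analytic functions, so it suffices to show that it is not empty. After applying an element of $L$, we may assume that $p_3p_3'\neq0$. By (b), one of the $l_j$ then separates the ratios of $p$ and $p'$.
\end{proof}

\section{Canonical commutation relations in a cell}\label{sec:ccr}

A {\it cell} is a set $B=\{\lambda<\rho\leq\lambda'\}\subseteq X$ with $0\leq\lambda<\lambda'\leq\infty$. In this section we fix a cell and put
\[ Q_B:=P_{p_11_B},\qquad \xi:=P_{p_{12}1_B}. \]
By Lemma~\ref{lem:ratio}(a), $Q_B$ commutes with $U(S)$. We show that $\xi$ and its rotation by $S$ satisfy the canonical commutation relations with central element $Q_B$.

\subsection{The transverse momentum of a cell}

\begin{lem}\label{lem:linear}
For $g\in S$, the selfadjoint operator $U(g)\xi U(g)^*$ depends only on $w=gu_2$. We denote it by $\xi_w$. The space $\cH^\infty$ is a core for $\xi_w$, and on this space $\xi_w$ is linear in $w\in\R u_2+\R v_2$.
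\end{lem}

\begin{proof}
The space $\cH^\infty$ is a core for $P(c)$. Since $\xi$ commutes with $P(c)$ and $|\xi|$ is bounded by a multiple of it, $\cH^\infty$ is a core for $\xi$, hence for all its conjugates.

Let $f:=(p_1-\lambda p_3)_+-(p_1-\lambda'p_3)_+$, where the second term is omitted for $\lambda'=\infty$. By Lemma~\ref{lem:ratio}(a), $P_f$ commutes with $U(S)$. The elements $y_w:=-x_{v_1,w}$ depend linearly on $w$ and satisfy $\Ad(g)y_w=y_{gw}$ for $g\in S$. The element $l_\delta:=\exp(\delta y_{u_2})\in L$ fixes $c_3$, and
\[ \Ad(l_\delta)c_1=c_1+\delta x_{u_1,u_2}+\tfrac{\delta^2}{4}c_2 . \]
Hence, for $\delta\to0$, the quotients $(l_\delta.f-f)/\delta$ converge boundedly to $p_{12}1_B$, outside a set that is negligible by Lemma~\ref{lem:null}(c). For $\psi\in\cH^\infty$, Lemma~\ref{lem:null}(a) now gives
\[ \la\psi,\xi\psi\ra=\frac{d}{d\delta}\Big|_{\delta=0}\la U(l_\delta)^*\psi,P_fU(l_\delta)^*\psi\ra=-2\operatorname{Re}\la iP(y_{u_2})\psi,P_f\psi\ra . \]
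Replacing $\psi$ by $U(g)^*\psi$, we obtain
\[ \la\psi,U(g)\xi U(g)^*\psi\ra=-2\operatorname{Re}\la iP(y_{gu_2})\psi,P_f\psi\ra , \]
and the right hand side is linear in $gu_2$.
\end{proof}

We put $\eta:=\xi_{v_2}$. This operator commutes with $Q$ and $Q_B$, and
\begin{equation}\label{eq:eta}
e^{isD}\eta e^{-isD}=e^{-s/2}\eta,\qquad e^{iT}\eta e^{-iT}=\xi_{u_2+v_2}.
\end{equation}

\begin{prop}\label{prop:auto}
For all $\sigma\in\R$, we have $e^{i\sigma\eta}Me^{-i\sigma\eta}=M$.
\end{prop}

\begin{proof}
\step{Step 1: $e^{i\sigma\eta}$ commutes with $\Delta$ and $J$.} The element $h-h_2$ commutes with $\fs$. By Lemma~\ref{lem:null}(a), conjugation with $U(\exp t(h-h_2))$ multiplies $\xi$ by $e^{t/2}$, hence it does the same to $\eta$. Together with \eqref{eq:eta} and (N3), this shows that $\eta$ commutes with $\Delta$. Next, $J\xi J=\xi$ by (M1). The involution $\tau_h$ acts on $\fs$ as conjugation with the reflection $u_2\mapsto u_2$, $v_2\mapsto-v_2$. So \eqref{eq:J} gives $J\eta J=\xi_{-v_2}=-\eta$. We conclude that $e^{i\sigma\eta}$ commutes with $J$ and preserves $\sV(M)$.

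\step{Step 2: $\eta+D+Q$ is essentially selfadjoint on $\cH^\infty$.} Let $\Lambda:=1+Q+T+K=1+P(c_1+2z)$. It has $\cH^\infty$ as a core. For $R=P(x)$, $x\in\fs$, there is a constant $\kappa$ with
\begin{equation}\label{eq:nelson}
\|R\psi\|\leq\kappa\|\Lambda\psi\|\quad\text{and}\quad|\la\psi,R\psi\ra|\leq\kappa\la\psi,\Lambda\psi\ra\quad\text{for}\quad\psi\in\cH^\infty .
\end{equation}
The first estimate holds because the Casimir operator of a positive energy representation of $S$ is bounded below by $-\frac14$. The second holds because $z$ is an interior point of $C\cap\fs$. By \eqref{eq:cs}, we have $|\xi_w|\leq\frac12(Q+P(x_w))$, where the operators involved commute. So \eqref{eq:nelson} also holds for $R=\xi_w$. As a form on $\cH^\infty$, the commutator $i[\Lambda,\eta+D+Q]$ is of the type $\xi_w+P(x)$ with $x\in\fs$. The claim now follows from Nelson's Commutator Theorem (\cite[Thm.~X.37]{RS75}).

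Put $\sigma(s):=2(1-e^{-s/2})$. By \eqref{eq:eta}, the unitaries
\[ Y(s):=e^{i\sigma(s)\eta}e^{isD}e^{isQ} \]
form a one-parameter group. Its generator extends $\eta+D+Q$, hence equals the closure of this operator.

\step{Step 3: An inclusion of real subspaces.} For $\tau\geq0$, consider
\[ F(\tau):=e^{i\tau\xi_{u_2+v_2}}\;e^{i\tau(T+Q-\xi)}\;e^{i\tau(D-T)} . \]
Each factor maps $\sV_T=e^{iT}\sV(M)$ into itself. The first is $e^{iT}e^{i\tau\eta}e^{-iT}$, and Step~1 applies. The third is $e^{iT}e^{i\tau D}e^{-iT}$, and $\exp(\R h_2)\subseteq L$. The generator of the second commutes with $T$, and it is forward because $p_2+p_1-p_{12}1_B\geq0$.

By Lemma~\ref{lem:linear}, $F'(0)=i(\eta+D+Q)$ on $\cH^\infty$. In view of Step~2, Chernoff's product formula \cite{Ch68} gives $F(s/n)^n\to Y(s)$ strongly. Hence $Y(s)\sV_T\subseteq\sV_T$ for $s\geq0$. Fix $s>0$ and put $\sigma=\sigma(s)$. Then this inclusion reads
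\begin{equation}\label{eq:sub}
\sV(M_1)\subseteq\sV(M_T)\quad\text{for}\quad M_1:=e^{i\sigma\eta}M_{e^sT+sQ}\,e^{-i\sigma\eta}.
\end{equation}

\step{Step 4: An inclusion of algebras.} The element $g:=\exp(x_{u_2})\exp(x_{v_2})\in S$ satisfies $gu_2=-v_2$, so that $U(g)\xi U(g)^*=-\eta$. As $K$ is backward,
\[ M_{e^sT+sQ}\subseteq M_T\subseteq U(g)MU(g)^* . \]
Therefore $M_1\subseteq U(g)M_{-\sigma\xi}U(g)^*$. Since $\xi\leq Q+T$, both $M_1$ and $M_T$ lie in the standard algebra $U(g)M_{-\sigma(Q+T)}U(g)^*$. Lemma~\ref{lem:transfer} and \eqref{eq:sub} now give $M_1\subseteq M_T\subseteq M$.

\step{Step 5.} The algebras $M$ and $e^{i\sigma\eta}Me^{-i\sigma\eta}$ have the same modular group by Step~1. Their intersection is invariant under this group, and it is standard because it contains $M_1$. By (M4), it equals both algebras. This proves the assertion for $0<\sigma<2$, and hence for all $\sigma$.
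\end{proof}

\subsection{The Weyl relations}

\begin{thm}\label{thm:ccr}
For every cell $B$ and $s\in\R$, we have
\[ e^{-is\eta}\,\xi\,e^{is\eta}=\xi+\tfrac s2\,Q_B . \]
\end{thm}

\begin{proof}
The element $l_t:=\exp(tx_{u_1,v_2})\in L$ fixes $c_1$ and $c_3$, and it maps $x_{u_1,u_2}$ to $x_{u_1,u_2}-\frac t2c_1$. Hence $U(l_t)\xi U(l_t)^*=\xi-\frac t2Q_B$. We conjugate this relation with an element of $S$ that maps $u_2$ to $v_2$ and $v_2$ to $-u_2$. For the total transverse momentum $\xi^0:=P(x_{u_1,u_2})=P_{p_{12}}$, we obtain
\[ e^{it\xi^0}\eta e^{-it\xi^0}=\eta+\tfrac t2Q_B . \]
As $Q_B$ commutes with $\eta$ and $\xi^0$, this is equivalent to
\[ e^{-is\eta}\xi^0e^{is\eta}=\xi^0+\tfrac s2Q_B . \]
It remains to replace $\xi^0$ by $\xi$. By Proposition~\ref{prop:auto}, we may apply Proposition~\ref{prop:tools}(a) to $\Theta=e^{-is\eta}$. With $b:=p_11_B$, conjugation by $\Theta$ fixes $P_b$ and maps $P_{p_{12}}$ to $P_{p_{12}+sb/2}$. It therefore maps $P_{f_n}$ to $P_{g_n}$, where
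\[ f_n:=(p_{12}\wedge nb)\vee(-nb),\qquad g_n:=\big((p_{12}+\tfrac s2b)\wedge nb\big)\vee(-nb). \]
For $n\to\infty$, these functions converge boundedly to $p_{12}1_B$ and $p_{12}1_B+\frac s2b$, respectively.
\end{proof}

\section{Particles, twists and Wick products}\label{sec:particles}

We now prove the main results. Recall that we consider an arbitrary BW net and that $r\geq3$.

\subsection{The particle number}

\begin{thm}\label{thm:particle} {\rm(Particle Theorem)}
Almost surely, $\mu$ is a finite sum of atoms. The operator $N$ that counts these atoms commutes with $U(G)$, its kernel is $\C\Omega$, and
\[ \la\psi,N\psi\ra\leq4\,\la\psi,P(z)\psi\ra\quad\text{for}\quad\psi\in\cH^\infty . \]
\end{thm}

\begin{proof}
\step{Step 1: The ratio takes finitely many values.} Let $B_1,\ldots,B_n$ be a partition into cells, with associated operators $\xi_k$, $\eta_k$ and $Q_k$. Let $\chi_k$ be the support projection of $Q_k$, which is the spectral projection of the event $\mu(B_k)>0$. We put
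\[ q_k:=Q_k^{-1/2}\xi_k,\qquad q_k':=Q_k^{-1/2}\eta_k \]
on $\chi_k\cH$, and extend these operators by zero. By Theorem~\ref{thm:ccr}, they satisfy on $\chi_k\cH$ the Weyl relations with Planck constant $\frac12$. The zero point energy of the harmonic oscillator therefore gives
\[ \|q_k\psi\|^2+\|q_k'\psi\|^2\geq\tfrac12\|\chi_k\psi\|^2 . \]
On the other hand, \eqref{eq:cs} and the Cauchy--Schwarz inequality give
\[ \mu(p_{12}1_{B_k})^2\leq\mu(p_11_{B_k})\,\mu(p_21_{B_k}), \]
so that $\sum_kq_k^2\leq T$. Conjugation with an element of $S$ mapping $u_2$ to $v_2$ turns this into $\sum_k(q_k')^2\leq K$. For $\psi\in\cH^\infty$ we arrive at
\[ \sum_k\|\chi_k\psi\|^2\leq2\la\psi,(T+K)\psi\ra=4\la\psi,P(z)\psi\ra . \]
Along a refining sequence of partitions that separates the points of $(0,\infty)$, the sum $\sum_k\chi_k$ increases to the cardinality $N_\rho$ of the support of the image measure $\rho_*\mu$. Hence $\la\psi,N_\rho\psi\ra\leq4\la\psi,P(z)\psi\ra$. As $\cH^\infty$ is dense, $N_\rho$ is almost surely finite.

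\step{Step 2: $\mu$ is finitely atomic.} By Lemma~\ref{lem:null}(a), Step~1 also applies to the ratios $p(\Ad(l_j)c_1)/p_3$ from Lemma~\ref{lem:ratio}(b). These functions separate the points of $\{p_3\neq0\}$, and $\mu$ is almost surely concentrated on this set. So $\mu$ is almost surely concentrated on a finite set.

\step{Step 3: Conformal invariance.} By Lemmas~\ref{lem:ratio}(c) and \ref{lem:null}(b), distinct atoms of $\mu$ almost surely have distinct ratios. Thus $N=N_\rho$, which proves the estimate. Now $N$ commutes with $U(L)$ by Lemma~\ref{lem:null}(a), and $N_\rho$ commutes with $U(S)$ by Lemma~\ref{lem:ratio}(a). Since $L$ and the image of $S$ generate $G$, the operator $N$ commutes with $U(G)$.

Finally, $\ker N$ is a $G$-invariant subspace on which $E$ acts trivially. As $\g$ is simple, $G$ acts trivially on it, and (N1) gives $\ker N=\C\Omega$.
\end{proof}

We write $\cH=\bigoplus_{n\geq0}\cH_n$ for the eigenspace decomposition of $N$. An atom of $\mu$ of weight $t$ at $p\in X$ is a particle of momentum $tp$.

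\begin{rem}
In Example~\ref{ex:fock}, $N$ is the number operator of the Fock space. If $U_1$ is the even Weil representation of $\mathfrak{sp}_{2r}(\R)$, then the lowest eigenvalue of $P(z)$ on $\cH_n$ is $n/4$. So the constant $4$ is optimal.
\end{rem}

\subsection{Twists conserve the individual momenta}

\begin{thm}\label{thm:twist}
For every $\zeta\in Z(G)$, the operator $U(\zeta)$ commutes with the energy flow. This holds in particular for the twists $\zeta_{h,k}=\exp(2\pi[h,k])$ of all orthogonal pairs $(h,k)$ of Euler elements.
\end{thm}

\begin{proof}
By \cite[Thm.~4.1]{MNO25} and its proof, the group $G^h/L\cong\pi_1(\Ad(G)h)$ is generated by the class of $\exp(2\pi z)$. Hence $\zeta=l_0\exp(2\pi nz)$ with $l_0\in L$ and $n\in\Z$. As $\zeta$ and $\exp(2\pi nz)$ fix $c_1$ and $c_3$, so does $l_0$. By Lemmas~\ref{lem:null}(a) and \ref{lem:ratio}(a), $U(\zeta)$ therefore commutes with the measure-valued observable $\rho_*(p_1\mu)$. Since $\zeta$ is central, it commutes with $\rho_*(p_1\mu^l)$ for all $l\in L$.

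Let $l$ run through a countable dense subset of $L$. By Lemma~\ref{lem:ratio}(c), the measures $\rho_*(p_1\mu^l)$ separate the finitely atomic measures $\mu$. A countable separating family of Borel maps on a standard Borel space generates its $\sigma$-algebra. In view of Theorem~\ref{thm:particle}, $U(\zeta)$ thus commutes with $\sE$.
\end{proof}

For a net on the universal covering of the conformal completion of $E$, a central element carries past infinity to future infinity. Theorem~\ref{thm:twist} then says that the incoming and outgoing particles have the same momenta.

\subsection{The Wick product}

Let $A,B\subseteq X$ be disjoint Borel sets. Then $\Pi_A\Pi_B$ is the projection onto $\ker N=\C\Omega$, so that $\eps_B(a)=\omega(a)1$ for $a\in M^A$. For $a_j\in M^A$ and $b_j\in M^B$, it follows that
\[ \la a_1b_1\Omega,a_2b_2\Omega\ra=\omega\big(b_1^*\eps_B(a_1^*a_2)b_2\big)=\omega(a_1^*a_2)\,\omega(b_1^*b_2). \]
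We thus obtain an isometry
\[ \iota_{A,B}\colon\cH_A\otimes\cH_B\to\cH,\qquad a\Omega\otimes b\Omega\mapsto ab\,\Omega . \]

\begin{thm}\label{thm:wick} {\rm(Wick Product Theorem)}
There exist unique bounded linear maps
\[ \cH_m\otimes\cH_n\to\cH_{m+n},\qquad\psi\otimes\psi'\mapsto\psi\diamond\psi', \]
that agree with all the isometries $\iota_{A,B}$ on their common domains. Their norms are at most $\binom{m+n}{m}^{1/2}$. The product $\diamond$ is associative, and
\[ U(g)(\psi\diamond\psi')=U(g)\psi\diamond U(g)\psi'\quad\text{for all}\quad g\in G . \]
\end{thm}

\begin{proof}
\step{Step 1: Construction.} For $f\geq0$ and $t\geq0$, conjugation with $e^{itP_f}$ maps $M^A$ and $M^B$ into themselves. Hence $\iota_{A,B}$ intertwines $P_f\otimes1+1\otimes P_f$ with $P_f$. In other words, if $(\mu,\mu')$ denotes the energy flow of the two tensor factors, then $\iota_{A,B}$ intertwines $\mu+\mu'$ with the energy flow on $\cH$. In particular, it adds particle numbers.

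On $\cH_m\otimes\cH_n$, the $m+n$ atoms of $\mu$ and $\mu'$ almost surely have distinct ratios. This follows from Step~3 of the proof of Theorem~\ref{thm:particle}, from Lemma~\ref{lem:null}(c) for $x=c_1-\lambda c_3$, and from Fubini's Theorem. Ordering the atoms by their ratio, we obtain one of $\binom{m+n}{m}$ shuffle patterns. For a fixed pattern, $\mu+\mu'$ determines the pair $(\mu,\mu')$.

We partition the pairs with a fixed pattern into countably many Borel sets $\cY_j$. We do this in such a way that, on $\cY_j$, the measures $\mu$ and $\mu'$ are concentrated on fixed disjoint finite unions of cells $A_j$ and $B_j$. On the spectral subspace of $\cY_j$, we define $\diamond$ as $\iota_{A_j,B_j}$. These isometries have mutually orthogonal ranges, because the sets $\{\mu+\mu':(\mu,\mu')\in\cY_j\}$ are disjoint. They add up to one isometry for each pattern, which gives the bound on the norm.

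For disjoint $A$ and $B$, both $\iota_{A,B}$ and $\iota_{A_j,B_j}$ restrict to $\iota_{A\cap A_j,B\cap B_j}$. Hence $\diamond$ agrees with $\iota_{A,B}$. Uniqueness holds because the spectral subspaces of the $\cY_j$, for all patterns together, span a dense subspace.

\step{Step 2: Associativity.} In the same way, the spaces $\cH_{A_1}\otimes\cH_{A_2}\otimes\cH_{A_3}$ with disjoint $A_j$ span a dense subspace of $\cH^{\otimes3}$. On such a space both iterated products are given by $a_1a_2a_3\Omega$.

\step{Step 3: Equivariance.} Conjugation with $U(L)$ permutes the algebras $M^A$. By uniqueness, $\diamond$ is therefore $L$-equivariant. Now let $A$ and $B$ be disjoint finite unions of cells. By Lemma~\ref{lem:ratio}(a), $U(S)$ preserves $\cH_A$ and $\cH_B$. For $t\geq0$, conjugation with $e^{itT}$ and with $e^{-itK}$ maps $M$ into itself, hence also $M^A$ and $M^B$. It follows that $\iota_{A,B}$ intertwines these unitaries with their tensor squares. So $\diamond$ is $S$-equivariant, and $L$ and $S$ together generate $G$.
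\end{proof}

\begin{cor}\label{cor:dim} {\rm(No anomalous dimensions)}
If $U$ contains the irreducible representations $\pi_1$ and $\pi_2$, then it contains an irreducible summand of $\pi_1\otimes\pi_2$. In particular, the central characters of the irreducible subrepresentations of $U$ are closed under multiplication. If $\pi_1$ and $\pi_2$ have lowest conformal energies $\Delta_1$ and $\Delta_2$, then a lowest energy in $\Delta_1+\Delta_2+\N_0$ occurs in $U$.
\end{cor}

\begin{proof}
As $N$ commutes with $U(G)$, we may realize $\pi_1$ in some $\cH_m$ and $\pi_2$ in some $\cH_n$. Choose unit vectors $\psi_1$ and $\psi_2$ in these subrepresentations. For large $\lambda$, the vector $\psi_1$ is close to $\cH_A$, where $A=\{\rho\leq\lambda\}$. The group $\exp(\R h_1)\subseteq L$ rescales $\rho$, so for a suitable $l$ in this group, $U(l)\psi_2$ is close to $\cH_B$, where $B=\{\rho>\lambda\}$. Since $\diamond$ is bounded and $\iota_{A,B}$ is isometric, $\psi_1\diamond U(l)\psi_2\neq0$. Thus $\diamond$ is a non-zero intertwiner from $\pi_1\otimes\pi_2$ to $U$. It remains to recall that a tensor product of two unitary lowest weight representations is a direct sum of such representations, with lowest energies in $\Delta_1+\Delta_2+\N_0$.
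\end{proof}

\begin{prop}\label{prop:ou}
Let $0<q\leq1$. On every wedge algebra $U(g)MU(g)^*$, there is a unital completely positive map $\Phi_q$ with $\Phi_q(a)\Omega=q^Na\Omega$. These maps form a semigroup, and they are compatible with the inclusions of the net and with the action of $G$.
\end{prop}

\begin{proof}
Choose a refining sequence of finite Borel partitions of $X$ that separates points. Let $A$ be the random set that contains each member of the $k$-th partition independently with probability $q$. The mean of $\Pi_A$ is $q^{N_k}$, where $N_k$ counts the members charged by $\mu$. The mean of $\eps_A$ is a unital completely positive map on $M$. As $N_k\to N$ and $\Omega$ is separating, these maps converge pointwise strongly to the required map $\Phi_q$ on $M$. The remaining assertions follow because $N$ commutes with $U(G)$.
\end{proof}

\section{Outlook}

For $r=2$, the centralizer of $\fs$ in $E$ is a single line, so there is no ratio for $S$ to preserve. The energy flow still exists by Theorem~\ref{thm:flow}, but the results of Section~\ref{sec:particles} are not expected to hold. In interacting conformal theories on Minkowski space, composite operators acquire anomalous dimensions that vanish only in the limit of large spin \cite{FKPS13,KZ13}. The passage from rank two to rank three thus resembles the onset of rigidity in the theory of semisimple groups.

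Locality played no role in our arguments. It is natural to expect that, for $r\geq3$, a local net is the fixed point net of a second quantization net under a compact gauge group. This is not proved here. It would require a reconstruction of the charged particles in the sense of Doplicher and Roberts, for which the subalgebras $M^A$ and the product $\diamond$ are the natural input.

\end{document}
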